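\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title[Convex hypersurfaces with constant Gauss curvature]{Convex hypersurfaces with constant Gauss curvature in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that Liebmann's theorem fails in the complex, quaternionic and Cayley projective spaces. Each of them contains closed, embedded, strictly convex hypersurfaces with constant Gauss--Kronecker curvature which are not geodesic spheres. We determine the higher order mean curvatures for which such examples branch off the convex geodesic spheres. Using a Simons type inequality adapted to the K\"ahler structure, we also recover Liebmann's theorem in complex projective and hyperbolic space under an explicit convexity bound.
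\end{abstract}
\maketitle

\section{\bf{Introduction}}

This paper concerns closed convex hypersurfaces of symmetric spaces of rank one. By the theorems of Liebmann \cite{Li} and S\"uss \cite{S}, a closed strictly convex hypersurface of Euclidean space is a round sphere if its Gauss--Kronecker curvature, or any other elementary symmetric function $\sigma_k$ of its principal curvatures, is constant. Ros \cite{R} replaced convexity by embeddedness. Korevaar \cite{Ko} and Montiel and Ros \cite{MR} did the same in real hyperbolic space and in the open hemisphere. Thus Liebmann's theorem holds in all simply connected real space forms; see the survey \cite{dL}. The proofs use reflections or conformal vector fields, and the other rank one spaces have no reflections in hypersurfaces and no conformal fields besides the Killing fields. Our main result is that in the compact ones the theorem itself is false.

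\begin{theorem}\label{thm1}
Let $M$ be $\mathbb{CP}^n$ or $\mathbb{HP}^n$ with $n\geq 2$, or the Cayley plane $\mathbb{OP}^2$, with sectional curvature between $1$ and $4$. Then $M$ contains embedded, real analytic, strictly convex hypersurfaces which are diffeomorphic to a sphere, have constant Gauss--Kronecker curvature, and are not geodesic spheres. They lie in geodesic balls of radius less than $\frac{\pi}{4}$.
\end{theorem}

\begin{remark}
In $\mathbb{CP}^n$ we obtain a family of examples for each integer $j\geq 1$. It branches off the geodesic sphere whose radius $r_j$ is given by
$$\frac{1}{\cos 2r_j}=4j(j+n-1)-2(n-1).$$
\end{remark}

Theorem \ref{thm1} is a case of a more precise statement. A geodesic sphere of radius $r$ in $M$ has principal curvatures $\cot r$ and $2\cot 2r$. Their multiplicities $(p,q)$ are $(2n-2,1)$, $(4n-4,3)$ and $(8,7)$ in the three cases. The sphere is strictly convex exactly when $r<\frac{\pi}{4}$.

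\begin{theorem}\label{thm2}
Let $M$ be as in theorem \ref{thm1} and let $1\leq k\leq p+q$. If
\begin{equation}\label{1.1}
k>p+1-\frac{2pq}{p+2q+2},
\end{equation}
then some strictly convex geodesic sphere is a $C^{2,\alpha}$ limit of closed, embedded, real analytic, strictly convex hypersurfaces with constant $\sigma_k$ and nonconstant mean curvature. If (\ref{1.1}) fails, then every hypersurface with constant $\sigma_k$ which is sufficiently $C^{2,\alpha}$ close to a given strictly convex geodesic sphere is a geodesic sphere.
\end{theorem}

\begin{cor}\label{cor1}
The theorems of S\"uss and Ros fail for $\sigma_k$ inside a geodesic ball of radius less than $\frac\pi4$ in the following cases: in $\mathbb{CP}^n$ for $k=2n-1$, and also for $k=2n-2$ if $n\geq 4$; in $\mathbb{HP}^n$ for $4n-4\leq k\leq 4n-1$; in $\mathbb{OP}^2$ for $5\leq k\leq 15$.
\end{cor}

\begin{remark}
The closest earlier work is on the mean curvature. Bettiol and Piccione \cite{BP} and Bettiol, Lauret and Piccione \cite{BLP} studied hypersurfaces of constant mean curvature which bifurcate from geodesic spheres, and our construction follows the same scheme. In that case all the bifurcation radii exceed $\frac\pi4$, so the examples are not convex; indeed (\ref{1.1}) never holds for $k=1$. For uniqueness under constant mean curvature, see Miquel \cite{M} and X. Wang \cite{W} on Hopf hypersurfaces, and Kalaj \cite{Ka} on stable domains in complex hyperbolic space. We know of no earlier answer to Liebmann's question in the spaces of theorem \ref{thm1}.
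\end{remark}

In the K\"ahler case a quantitative form of convexity restores Liebmann's theorem. In projective space it is needed only in the direction $J\nu$. We assume neither embeddedness nor that $J\nu$ is a principal direction.

\begin{theorem}\label{thm3}
Let $M$ be $\mathbb{CP}^n$ or $\mathbb{CH}^n$, $n\geq 2$, with holomorphic sectional curvature $4$ or $-4$. Let $\Sigma$ be a closed, connected, immersed, strictly convex hypersurface with unit normal $\nu$ and shape operator $A$. Suppose that $\det A$ is constant, and let $\rho$ be the radius of the strictly convex geodesic sphere with the same Gauss--Kronecker curvature. Then $\Sigma$ is a geodesic sphere in each of the following cases.
\begin{enumerate}
\item $M=\mathbb{CP}^n$ and $\langle A^{-1}J\nu,J\nu\rangle<\frac12\cot\rho$ on $\Sigma$.
\item $M=\mathbb{CH}^n$ and all principal curvatures exceed $7\tanh\rho$.
\end{enumerate}
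\end{theorem}

\begin{remark}
Condition (1) holds if all principal curvatures exceed $2\tan\rho$. So for small $\rho$, both conditions ask only that the principal curvatures be at least of order $\rho$, while their geometric mean is of order $\rho^{-1}$. On the sphere of radius $r_1$ we have $\langle A^{-1}J\nu,J\nu\rangle=(n+\frac12)\cot r_1$. Hence $\frac12$ cannot be replaced by a constant larger than $n+\frac12$. We do not determine the best constant, and we do not decide whether Liebmann's theorem holds in $\mathbb{CH}^n$ with no additional hypothesis.
\end{remark}

The rest of the paper has four sections. Section 2 contains the Simons type inequality (\ref{2.1}), and theorem \ref{thm3} is deduced from it in section 3. In section 4 we linearize the equation $\sigma_k=\mathrm{const}$ at a geodesic sphere and find the kernel. Theorems \ref{thm1} and \ref{thm2} and corollary \ref{cor1} are proved in section 5. The last two sections do not depend on sections 2 and 3.

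Our conventions are as follows. The shape operator is $AX=\nabla_X\nu$, where $\nu$ points outward on geodesic spheres. Strictly convex means $A>0$, and the Gauss--Kronecker curvature is $\det A$. We identify symmetric bilinear forms with self-adjoint operators by the metric. The exponent $\alpha\in(0,1)$ is fixed.

\section{\bf{A Simons type inequality in complex space forms}}

In this section and the next, $M$ is $\mathbb{CP}^n$ or $\mathbb{CH}^n$, with holomorphic sectional curvature $4\epsilon$, $\epsilon=\pm1$. On a hypersurface $\Sigma$ put $\xi=J\nu$ and $\eta=\langle\xi,\cdot\rangle$. For a constant $\lambda\geq1$ define
$$A_\lambda=\lambda I-\frac{\epsilon}{\lambda}\,\xi\otimes\xi .$$
A strictly convex geodesic sphere of radius $r$ has $A=A_\lambda$, with $\lambda=\cot r$ if $\epsilon=1$ and $\lambda=\coth r$ if $\epsilon=-1$.

\begin{prop}\label{prop1}
Let $\Sigma$ be strictly convex with $\det A$ constant, and write $B=A^{-1}$. Suppose that $\lambda>1$, that $T=A_\lambda-A\geq0$ on $\Sigma$, and that $Te=0$ for a unit vector $e$ at some point. Let $w$ be the tangential part of $Je$ and let $c=1+\epsilon\eta(e)^2/\lambda^2$. Then at this point
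\begin{equation}\label{2.1}
\begin{aligned}
c\big(\lambda\tr T+\epsilon\tr(BT)&-3\epsilon\langle BT\xi,\xi\rangle\big)\\
&+4\epsilon\langle BTw,w\rangle+\frac{2\epsilon}{\lambda}\langle BTw,Tw\rangle\leq0 .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Following Lawson \cite{La}, we compute on the Hopf bundle. Give $\mathbb{C}^{n+1}$ the inner product $\mathrm{Re}(\epsilon z_0\overline{z'_0}+\sum_{i\geq1}z_i\overline{z'_i})$ and the flat connection $D$. Then $M$ is the quotient of the quadric $\{\langle x,x\rangle=\epsilon\}$ by the circle generated by $V=\sqrt{-1}\,x$, and $\langle V,V\rangle=\epsilon$. Let $\widetilde\Sigma$ be the pullback of this circle bundle to $\Sigma$. We identify tangent vectors of $M$ with their horizontal lifts, so that $\xi=\sqrt{-1}\,\nu$.

In this proof $\nabla$ is the connection of $\widetilde\Sigma$, and $hX=D_X\nu$ is its shape operator in the quadric. Thus
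$$D_XY=\nabla_XY-h(X,Y)\nu-\epsilon\langle X,Y\rangle x .$$
The tensor $\nabla h$ is totally symmetric, and
\begin{equation}\label{2.2}
R(X,Y)Z=\epsilon\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big)+h(Y,Z)hX-h(X,Z)hY .
\end{equation}
Since $\nu$ is equivariant under the circle, we have
\begin{equation}\label{2.3}
hV=\xi,\qquad hX=AX+\epsilon\eta(X)V\quad\text{for horizontal }X .
\end{equation}
Let $\phi X=\sqrt{-1}\,X+\eta(X)\nu+\epsilon\langle X,V\rangle x$ be the tangential part of $\sqrt{-1}\,X$. Differentiation gives $\nabla_XV=\phi X$, $\nabla_X\xi=\phi hX$ and
\begin{equation}\label{2.4}
(\nabla_X\phi)Y=-h(X,Y)\xi-\epsilon\langle X,Y\rangle V+\eta(Y)hX+\epsilon\langle Y,V\rangle X .
\end{equation}

We work at a point above the given one. Put
$$E=e+\frac{\epsilon\eta(e)}{\lambda}V,\qquad C=\nabla_Eh,\qquad \beta=B(\xi,\xi),\qquad y=Tw .$$
By (\ref{2.3}) and $Te=0$,
$$hE=\lambda E,\qquad \langle E,E\rangle=c,\qquad \phi E=w .$$
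Also $w\perp\xi$, $|w|^2=1-\eta(e)^2$ and $y=\lambda w-Aw$. Differentiating $hV=\xi$ in the direction $E$, we get
\begin{equation}\label{2.5}
C(X,V)=\langle y,X\rangle\quad\text{for horizontal }X .
\end{equation}
Choose an orthonormal horizontal basis $X_i$ with $AX_i=\kappa_iX_i$, and define
$$\mathrm{I}=\sum_i\frac{1}{\kappa_i}(\nabla^2_{E,E}h)(X_i,X_i),\qquad
\mathrm{II}=\sum_i\frac{1}{\kappa_i}(\nabla^2_{X_i,X_i}h)(E,E).$$
We shall write
$$\tau=\langle BT\xi,\xi\rangle=\Big(\lambda-\frac{\epsilon}{\lambda}\Big)\beta-1 .$$

\begin{claim}\label{cl1}
$\mathrm{II}-\mathrm{I}=c\big(\lambda\tr T+\epsilon\tr(BT)-\epsilon\tau\big)$.
\end{claim}
\begin{proof}
The symmetry of $\nabla h$, the Ricci identity and (\ref{2.2}) give
\begin{align*}
(\nabla^2_{X,X}h)(E,E)&-(\nabla^2_{E,E}h)(X,X)\\
&=h(R(E,X)E,X)+h(E,R(E,X)X)\\
&=c\big(\epsilon\lambda\langle X,X\rangle+(\lambda^2-\epsilon)h(X,X)-\lambda\langle hX,hX\rangle\big).
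\end{align*}
For horizontal $X$ we have $\langle hX,hX\rangle=|AX|^2+\epsilon\eta(X)^2$. Therefore
$$\mathrm{II}-\mathrm{I}=c\big(\tr[(\lambda I+\epsilon B)(\lambda I-A)]-\epsilon\lambda\beta\big).$$
Now substitute $\lambda I-A=T+\frac\epsilon\lambda\xi\otimes\xi$.
\end{proof}

\begin{claim}\label{cl2}
$\displaystyle \mathrm{II}\leq-\frac{4\epsilon}{\lambda}C(w,B\xi)+\frac{2\beta}{\lambda^2}\langle y,w\rangle-\frac{2\epsilon}{\lambda}B(y,y)$.
\end{claim}
\begin{proof}
Let $S=\lambda\langle\cdot,\cdot\rangle-h$, so that $S(E,\cdot)=0$. If a vector $Z$ has horizontal part $Y$, then (\ref{2.3}) shows that
\begin{equation}\label{2.6}
S(Z,Z)-\frac{\epsilon}{\lambda}S(Z,V)^2=T(Y,Y)\geq0 .
\end{equation}
As in Andrews' tensor maximum principle \cite{A}, we extend the null vector with a nonzero first derivative. Fix a horizontal vector $X$. Along the geodesic with initial velocity $X$, take a field $Z$ with $Z(0)=E$ and $Z'(0)=U$, where
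$$U=\frac{\epsilon}{\lambda}\eta(X)w .$$
Then $S(U,V)=0$. By (\ref{2.5}), the function $S(Z,V)$ vanishes at $0$ and has derivative $-\langle y,X\rangle$ there. The left side of (\ref{2.6}) has a minimum at $0$, so its second derivative is nonnegative:
$$-(\nabla^2_{X,X}h)(E,E)-4C(X,U)+2S(U,U)-\frac{2\epsilon}{\lambda}\langle y,X\rangle^2\geq0 .$$
Note that $S(w,w)=\langle y,w\rangle$. Take $X=X_i$, divide by $\kappa_i$ and sum over $i$.
\end{proof}

\begin{claim}\label{cl3}
$\displaystyle \mathrm{I}\geq-\frac{4\epsilon}{\lambda}C(w,B\xi)+\frac{2\beta}{\lambda^2}\langle y,w\rangle+4\epsilon B(y,w)-2\epsilon c\tau$.
\end{claim}
\begin{proof}
Here we use the equation. Transport the $X_i$ parallel along the geodesic with initial velocity $E$, and put $v_i=\langle X_i,V\rangle$. Near $0$, the vectors $X_i-\epsilon v_iV$ form a horizontal basis. In this basis the metric has matrix $\delta_{ij}-\epsilon v_iv_j$, and the second fundamental form of $\Sigma$ has matrix
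$$a_{ij}=h(X_i,X_j)-\epsilon\big(v_i\eta(X_j)+v_j\eta(X_i)\big).$$
Hence $\log\det a-\log(1-\epsilon|v|^2)$ is constant along the geodesic.

At the initial point, $v=0$, $v'=w$ and $\nabla_E\xi=\lambda w$. By (\ref{2.4}),
\begin{equation}\label{2.7}
v''=-\lambda c\,\xi+\Big(\lambda+\frac\epsilon\lambda\Big)\eta(e)e .
\end{equation}
On horizontal vectors we therefore have
\begin{align*}
a'&=C-\epsilon(w\otimes\xi+\xi\otimes w),\\
a''&=\nabla^2_{E,E}h-\epsilon(v''\otimes\xi+\xi\otimes v'')-4\epsilon\lambda\,w\otimes w .
\end{align*}
Differentiating the equation twice gives $\tr(Ba'')-\tr(Ba'Ba')+2\epsilon|w|^2=0$. Since $\lambda B(w,w)=B(y,w)+|w|^2$, this reads
\begin{equation}\label{2.8}
\mathrm{I}=\tr(Ba'Ba')+2\epsilon B(v'',\xi)+4\epsilon B(y,w)+2\epsilon|w|^2 .
\end{equation}

For every symmetric matrix $P$,
$$\tr(Ba'Ba')\geq2\tr(a'P)-\tr(APAP),$$
because the difference is $|B^{1/2}a'B^{1/2}-A^{1/2}PA^{1/2}|^2$. We choose
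$$P=-\frac\epsilon\lambda(w\otimes B\xi+B\xi\otimes w).$$
Using $w\perp\xi$ and $A(w,w)=\lambda|w|^2-\langle y,w\rangle$, we obtain
\begin{equation}\label{2.9}
\begin{aligned}
\tr(Ba'Ba')&\geq-\frac{4\epsilon}{\lambda}C(w,B\xi)+\frac{4\beta}{\lambda}|w|^2-\frac{2\beta}{\lambda^2}A(w,w)\\
&=-\frac{4\epsilon}{\lambda}C(w,B\xi)+\frac{2\beta}{\lambda^2}\langle y,w\rangle+\frac{2\beta}{\lambda}|w|^2 .
\end{aligned}
\end{equation}

Finally, pairing $Te=0$ with $B\xi$ gives $\lambda B(e,\xi)=\eta(e)(1+\epsilon\beta/\lambda)$. Together with (\ref{2.7}) and $|w|^2=1-\eta(e)^2$, this yields
\begin{equation}\label{2.10}
B(v'',\xi)+\Big(1+\frac{\epsilon\beta}{\lambda}\Big)|w|^2=-\lambda c\beta+c\Big(1+\frac{\epsilon\beta}{\lambda}\Big)=-c\tau .
\end{equation}
The claim follows from (\ref{2.8}), (\ref{2.9}) and (\ref{2.10}).
\end{proof}

When we subtract claim \ref{cl3} from claim \ref{cl2}, the terms containing $C$ cancel:
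$$\mathrm{II}-\mathrm{I}\leq-\frac{2\epsilon}{\lambda}B(y,y)-4\epsilon B(y,w)+2\epsilon c\tau .$$
By claim \ref{cl1} this is (\ref{2.1}).
\end{proof}

\section{\bf{Uniqueness of geodesic spheres}}

\noindent\emph{Proof of theorem \ref{thm3}:}

The operator $A_\lambda$ has eigenvalues $\lambda$ and $\lambda-\epsilon/\lambda$, both increasing for $\lambda\geq1$. Its determinant takes every value greater than $1-\epsilon$ exactly once. We have $\det A>1-\epsilon$. For $\epsilon=1$ this is convexity, and for $\epsilon=-1$ it follows by touching $\Sigma$ from outside with a geodesic sphere. So $\rho$ is well defined, and $\det A=\det A_{\lambda_0}$, where $\lambda_0>1$ equals $\cot\rho$ or $\coth\rho$.

Let $\lambda\geq1$ be the least number such that $T=A_\lambda-A\geq0$ everywhere on $\Sigma$. Comparing determinants, we see that $\lambda\geq\lambda_0>1$. By minimality and compactness, $T$ has a unit null vector $e$ at some point, and proposition \ref{prop1} applies there. Note that $c>0$.

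\begin{claim}\label{cl4}
$T=0$ at this point.
\end{claim}
\begin{proof}
Suppose first that $\epsilon=1$. Then $A\leq\lambda I$, so for $X\perp\xi$,
$$\langle BTX,X\rangle=\lambda B(X,X)-|X|^2\geq0 .$$
Consequently $\tr(BT)\geq\tau$, and the last two terms of (\ref{2.1}) are nonnegative. Thus
$$\lambda\tr T\leq2\tau .$$
The least eigenvalue of $A=A_\lambda-T$ is at least $\lambda-\frac1\lambda-\tr T$, and it is at most $\frac1\beta$. Hence
$$\tau=\beta\Big(\lambda-\frac1\lambda-\frac1\beta\Big)\leq\beta\tr T .$$
It follows that $(\lambda-2\beta)\tr T\leq0$. By hypothesis $2\beta<\lambda_0\leq\lambda$, so $T=0$.

Now let $\epsilon=-1$, and let $\kappa$ be the least principal curvature at the point. From $A\leq A_\lambda$ we get $B\geq A_\lambda^{-1}$, so $\tau\geq0$. We also have
$$|w|^2\leq c,\qquad \tr(BT)\leq\frac{\tr T}{\kappa},\qquad |Tw|\leq|w|\tr T,\qquad |Tw|\leq\lambda|w| .$$
The last bound holds because $Tw=(\lambda I-A)w$ and $0<A\leq(\lambda+\frac1\lambda)I$. Inserting these bounds in (\ref{2.1}) gives
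$$\lambda\tr T\leq\frac{1+4+2}{\kappa}\tr T .$$
By hypothesis $\kappa\lambda\geq\kappa\lambda_0>7$, so again $T=0$.
\end{proof}

By claim \ref{cl4}, the constant $\det A$ equals $\det A_\lambda$. Since $0<A\leq A_\lambda$, we conclude that $A=A_\lambda$ on all of $\Sigma$.

Consider the map $z=\lambda x-\nu$ from $\widetilde\Sigma$ to $\mathbb{C}^{n+1}$. By (\ref{2.3}), its differential vanishes on the horizontal vectors orthogonal to $\xi$, and
$$D_Vz=\sqrt{-1}\,z,\qquad D_\xi z=-\frac{\epsilon}{\lambda}\sqrt{-1}\,z .$$
So the complex line through $z$ is constant. As $\langle z,z\rangle=\epsilon\lambda^2+1$ has the sign of $\epsilon$, this line is a point of $M$. It is the point reached from $x$ by the geodesic of length $\rho$ in the direction $-\nu$. Hence $\Sigma$ covers a geodesic sphere of radius $\rho$. That sphere is simply connected, so the covering is a diffeomorphism. \qed

\section{\bf{The linearized equation}}

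From now on $M$ is as in theorem \ref{thm1}, and $N=p+q$. Fix $o\in M$ and let $S^N$ be the unit sphere of $T_oM$. The Hopf fibration of $S^N$ by great $q$-spheres splits the round metric into a horizontal part $g_H$ and a vertical part $g_V$. In polar coordinates the metric of $M$ is
$$dr^2+\sin^2r\,(g_H+\cos^2r\,g_V),\qquad 0<r<\frac\pi2 .$$
Let $\Delta$ be the Laplacian of $S^N$, let $\Delta_V$ be the Laplacian along the fibers, and put $\Delta_H=\Delta-\Delta_V$. By \cite{BB}, these operators commute, the fibers are totally geodesic in each geodesic sphere, and the Laplacian of the sphere of radius $r$ is
$$\frac{\Delta_H}{\sin^2r}+\frac{\Delta_V}{\sin^2r\cos^2r}.$$
The two summands are the horizontal and the vertical trace of the Hessian.

For $0<r<\frac\pi4$ and a small function $u$ on $S^N$, let $\Sigma(r+u)$ be the radial graph $\{\exp_o((r+u(v))v): v\in S^N\}$. Define
$$\mathcal F(r,u)=\sigma_k(\Sigma(r+u))-\sigma_k(\Sigma(r)).$$
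This is a smooth map from a neighborhood of $(0,\frac\pi4)\times\{0\}$ in $\mathbb{R}\times C^{2,\alpha}(S^N)$ to $C^{\alpha}(S^N)$. Let $F_H$ and $F_V$ be the partial derivatives of $\sigma_k$ on $\Sigma(r)$ with respect to one horizontal and one vertical principal curvature. Both are positive. We set
$$\theta(r)=\frac{F_V}{F_H\cos^2r}.$$

\begin{prop}\label{prop2}
The linearization $L_r=D_u\mathcal F(r,0)$ is the elliptic operator
\begin{equation}\label{4.1}
L_r=-\frac{F_H}{\sin^2r}\big(\Delta_H+p+\theta(r)(\Delta_V+q)\big).
\end{equation}
Its kernel consists of the linear functions alone, unless
\begin{equation}\label{4.2}
p+q\,\theta(r)=2j(2j+N-1)
\end{equation}
for some integer $j\geq1$.
\end{prop}
\begin{proof}
Under a normal variation with speed $u$, the derivative of the shape operator is $-\nabla^2u-u(A^2+R(\cdot,\nu)\nu)$. On $\Sigma(r)$, the operator $A^2+R(\cdot,\nu)\nu$ equals
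$$\cot^2r+1=\frac{1}{\sin^2r},\qquad 4\cot^22r+4=\frac{1}{\sin^2r\cos^2r}$$
on horizontal and vertical vectors respectively. Taking the two traces with weights $F_H$ and $F_V$ gives (\ref{4.1}).

A spherical harmonic of degree $m$ restricts on each fiber to a polynomial of degree at most $m$. So on these harmonics, the eigenvalues of $-\Delta_V$ are among the numbers $l(l+q-1)$ with $0\leq l\leq m$. The corresponding eigenvalue of $L_r$ is a positive multiple of
\begin{equation}\label{4.3}
\big[m(m+N-1)-l(l+q-1)-p\big]+\theta\big[l(l+q-1)-q\big].
\end{equation}
If $l\geq1$, the first bracket is at least $(m-1)p$ and the second is nonnegative. So (\ref{4.3}) vanishes exactly when $m=l=1$, which gives the linear functions. If $l=0$, the eigenfunction is constant on the fibers. It is then even, so $m=2j$, and (\ref{4.3}) vanishes exactly when (\ref{4.2}) holds. This forces $j\geq1$.
\end{proof}

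The next proposition tells us when (\ref{4.2}) has a solution in the convex range.

\begin{prop}\label{prop3}
We have $\theta'>0$ on $(0,\frac\pi4)$, and $\theta\to1$ as $r\to0$. As $r\to\frac\pi4$,
$$\theta\to\frac{2p}{p+1-k}\quad\text{if }k\leq p,\qquad\theta\to\infty\quad\text{if }k>p .$$
If $k\geq2$, then $\theta>1/\cos^2r$. If $k=N$, then $\theta=1/\cos2r$.
\end{prop}
\begin{proof}
For $k=1$ we have $\theta=1/\cos^2r$, and the assertions are clear. Let $k\geq2$. By homogeneity, we may compute $F_V/F_H$ from the list consisting of $p$ copies of $1$ and $q$ copies of
$$t=\frac{2\cot2r}{\cot r}=1-\tan^2r .$$
Delete one entry of each kind, and let $e_i$ be the elementary symmetric functions of the remaining $N-2$ entries. Then $e_{k-2}>0$ and
\begin{equation}\label{4.4}
\frac{F_V}{F_H}=\frac{e_{k-1}+e_{k-2}}{e_{k-1}+te_{k-2}}=1+\frac{1-t}{t+e_{k-1}/e_{k-2}} .
\end{equation}
By Newton's inequalities, $e_{k-1}/e_{k-2}$ is nondecreasing in each of its positive variables. Hence (\ref{4.4}) is greater than $1$, is nondecreasing in $r$, and tends to $1$ as $r\to0$. Since $1/\cos^2r$ has positive derivative, $\theta'>0$.

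Now let $t\to0$. If $k\leq p$, then $F_V/F_H$ tends to $\binom{p}{k-1}\big/\binom{p-1}{k-1}=\frac{p}{p+1-k}$. If $k>p$, then $F_V$ has order $t^{k-1-p}$ and $F_H$ has order $t^{k-p}$. This gives the two limits. For $k=N$ we have $F_V/F_H=1/t$, and $t\cos^2r=\cos2r$.
\end{proof}

The right side of (\ref{4.2}) increases with $j$, and for $j=1$ it is $2p+2q+2>p+q$. So by proposition \ref{prop3}, equation (\ref{4.2}) has a solution with $r<\frac\pi4$ if and only if
$$(p+1-k)(p+2q+2)<2pq .$$
This is condition (\ref{1.1}). When $k>p$, there is a solution $r_j<\frac\pi4$ for every $j\geq1$.

\section{\bf{The examples}}

We shall apply the following theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CR}.

\begin{theorem}\label{thm4}
Let $\mathcal X$, $\mathcal Y$ be Banach spaces. Let $\mathcal F$ be a $C^2$ map from a neighborhood of $(r_*,0)$ in $\mathbb{R}\times\mathcal X$ to $\mathcal Y$, with $\mathcal F(r,0)=0$ for all $r$. Suppose that $D_u\mathcal F(r_*,0)$ has kernel spanned by $\varphi\neq0$ and range of codimension one, and that $\partial_rD_u\mathcal F(r_*,0)\varphi$ is not in this range. Then there is a continuous curve $(r(s),u(s))$ of zeros of $\mathcal F$, defined for small $|s|$, with $r(0)=r_*$ and $u(s)=s\varphi+o(s)$.
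\end{theorem}

\noindent\emph{Proof of theorem \ref{thm2}:}

Assume (\ref{1.1}); in particular $k\geq2$. Choose $j\geq1$ and $r_*<\frac\pi4$ satisfying (\ref{4.2}). We first impose a symmetry which makes the kernel one dimensional.

Write $T_oM=\mathbb{K}\oplus\mathbb{K}^{n-1}$, where $\mathbb{K}$ is $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$, and $n=2$ in the last case. For $v=(v_1,v_2)\in S^N$ put $\zeta(v)=|v_1|^2$. This function is constant on the Hopf fibers. The isotropy group of $o$ has a subgroup $G$ whose orbits on $S^N$ are the level sets of $\zeta$. It is $U(1)\times U(n-1)$ in the complex case and $Sp(1)\times Sp(n-1)$ in the quaternionic case. In the Cayley case it is $Spin(8)\subset Spin(9)$, which acts on the two summands by the half spin representations and is transitive on $S^7\times S^7$.

Let $\mathcal X$ and $\mathcal Y$ be the spaces of $G$-invariant functions in $C^{2,\alpha}(S^N)$ and $C^\alpha(S^N)$. Since $G$ acts by isometries, $\mathcal F(r,\cdot)$ maps a neighborhood of $0$ in $\mathcal X$ to $\mathcal Y$. On invariant functions $\Delta_V=0$, and (\ref{4.1}) becomes
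\begin{equation}\label{5.1}
L_r=-\frac{F_H}{\sin^2r}\big(\Delta+p+q\,\theta(r)\big).
\end{equation}
On functions of $\zeta$ we have
$$\Delta=4\zeta(1-\zeta)\frac{d^2}{d\zeta^2}+2\big(q+1-(N+1)\zeta\big)\frac{d}{d\zeta}.$$
So for each $i\geq0$ there is a polynomial $\varphi_i(\zeta)$ of degree $i$ with
$$-\Delta\varphi_i=2i(2i+N-1)\varphi_i .$$
These polynomials span a dense subspace of the invariant $L^2$ functions, and their eigenvalues are distinct. Hence the kernel of $L_{r_*}$ in $\mathcal X$ is spanned by $\varphi_j$. By self-adjointness and Schauder theory, its range consists of the functions in $\mathcal Y$ which are orthogonal to $\varphi_j$. By (\ref{5.1}) and (\ref{4.2}),
$$\frac{d}{dr}\Big|_{r=r_*}L_r\varphi_j=-\frac{F_H}{\sin^2r_*}\,q\,\theta'(r_*)\,\varphi_j .$$
This is not in the range, since $\theta'(r_*)>0$ by proposition \ref{prop3}.

Theorem \ref{thm4} now gives hypersurfaces $\Sigma_s=\Sigma(r(s)+u(s))$ with constant $\sigma_k$, which converge to $\Sigma(r_*)$ in $C^{2,\alpha}$. They are embedded spheres because they are radial graphs. For small $|s|$ they are strictly convex and lie in a ball about $o$ of radius less than $\frac\pi4$. The equation is real analytic, and it is elliptic on strictly convex hypersurfaces. So $\Sigma_s$ is real analytic by elliptic regularity.

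To compute the mean curvature $H$, we apply (\ref{5.1}) with $k=1$. Together with (\ref{4.2}), in which $\theta$ refers to the given $k$, it yields
$$H(\Sigma_s)=H(\Sigma(r(s)))+\frac{sq}{\sin^2r_*}\Big(\theta(r_*)-\frac{1}{\cos^2r_*}\Big)\varphi_j+o(s).$$
The expression in parentheses is positive by proposition \ref{prop3}, and $\varphi_j$ is not constant. So $H(\Sigma_s)$ is not constant for small $s\neq0$. This proves the first statement.

Now suppose that (\ref{1.1}) fails, and fix $r<\frac\pi4$. By section 4, the kernel of $L_r$ on the whole of $C^{2,\alpha}(S^N)$ consists of the linear functions. Hence there is a constant $C_1$ such that
\begin{equation}\label{5.2}
\|u\|_{C^{2,\alpha}}\leq C_1\|L_{r'}u\|_{C^\alpha}
\end{equation}
for all $r'$ near $r$ and all $u$ orthogonal to the linear functions.

Let $\Sigma$ have constant $\sigma_k$ and be $C^{2,\alpha}$ close to $\Sigma(r)$. The function $\sigma_k(\Sigma(r))$ has negative derivative in $r$, so $\sigma_k(\Sigma)=\sigma_k(\Sigma(r'))$ for some $r'$ near $r$. Moving $\Sigma(r)$ by the transvection determined by a small vector $b\in T_oM$ changes its radial function by $\langle b,v\rangle$ to first order. By the inverse function theorem, we may therefore move $\Sigma$ by an isometry near the identity so that $\Sigma=\Sigma(r'+u)$, with $u$ small and orthogonal to the linear functions. Since $\mathcal F(r',u)=0$, Taylor's formula gives
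$$\|L_{r'}u\|_{C^\alpha}\leq C_2\|u\|^2_{C^{2,\alpha}} .$$
When $u$ is small enough, this and (\ref{5.2}) force $u=0$. \qed

\bigskip

\noindent\emph{Proof of theorem \ref{thm1} and corollary \ref{cor1}:}

The Gauss--Kronecker curvature is $\sigma_N$, and $N>p$, so (\ref{1.1}) holds. The hypersurfaces $\Sigma_s$ with small $s\neq0$ have nonconstant mean curvature, so they are not geodesic spheres. This proves theorem \ref{thm1}. The construction applies to every $j\geq1$, and by (\ref{4.2}) and proposition \ref{prop3} the radii are given by
$$\cos2r_j=\frac{q}{2j(2j+N-1)-p}.$$

The right side of (\ref{1.1}) equals
$$2n-1-\frac{2(n-1)}{n+1},\qquad 4n-3-\frac{6(n-1)}{n+1},\qquad \frac{13}{3}$$
for $\mathbb{CP}^n$, $\mathbb{HP}^n$ and $\mathbb{OP}^2$ respectively. All the values of $k$ listed in corollary \ref{cor1} exceed these numbers. \qed

\end{document}
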